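\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\Lis}{\mathcal{L}is}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rg}{\operatorname{rg}}

\title[A Short Proof of Bifurcation in Structured Population Models]
{A Short Proof of the Bifurcation of Equilibria in Age and Spatially Structured Population Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Walker's local bifurcation theorem for age-structured populations with nonlinear diffusion is derived directly from the Fredholm alternative and the implicit function theorem. No information on the range of the linearization and no bifurcation theorem is used, and the branch is as smooth as the data. The critical eigenvalue is assumed to be algebraically simple. The original proof uses this as well, and we show that the printed hypothesis of geometric multiplicity one is not sufficient.
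\end{abstract}

\keywords{Age structure, nonlinear diffusion, bifurcation, maximal regularity.}

\maketitle

\section{Introduction}

\noindent This note concerns time-independent solutions of the population model
\begin{align*}
&\partial_t u+\partial_a u+A(u,a)u+\mu(u,a)u=0\ , && t>0\ ,\quad a\in(0,a_m)\ ,\\
&u(t,0)=n\int_0^{a_m}b(u,a)u(t,a)\,\rd a\ , && t>0\ .
\end{align*}
The density $u(t,a)$ of individuals of age $a$ lies in a Banach space $E_0$, typically a space of functions of position. Dispersal is described by the linear operators $A(u,a)$, mortality by $\mu$, and fertility by a profile $b$ with an intensity $n$. See \cite{Webb} for background on such models.

With $\A=A+\mu$, and with $\ell(u)$ denoting the birth integral, an equilibrium solves
$$
\partial_a u+\A(u)u=0\ ,\qquad u(0)=n\,\ell(u)\ .
$$
At low densities one generation of newborns is mapped to the next by a compact linear operator $nQ_0$. If $Q_0$ is normalized to have spectral radius $1$, nonzero equilibria are expected to appear at $n=1$.

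Without diffusion this was established by Cushing \cite{Cushing84}. Walker \cite[Thm.~2.4]{Walker09} proved it for nonlinear diffusion, assuming maximal regularity of $\A(0)$. His proof begins with an analysis of the linearization \cite[Lem.~2.1]{Walker09}: the range is described, shown to be closed, and equipped with an explicit projection, and its codimension is computed. The four hypotheses of an abstract bifurcation theorem from \cite{Cushing79} are then checked. The later treatment \cite[Sect.~2]{Walker13} uses the Crandall--Rabinowitz theorem \cite{CR} instead. It still requires the analysis of the range, followed by a verification of transversality. For $C^1$ data it gives local uniqueness, but only a continuous curve, whereas \cite{Walker09} gives a $C^1$ curve. Global results can be found in \cite{Walker10,Walker13} and in the survey \cite{Walker18}.

Our purpose is to show that the analysis of the range and the bifurcation theorems can both be omitted. We divide the equation by the amplitude of the solution and treat $n$ as an unknown. The derivative of the resulting system is the maximal regularity isomorphism plus a compact operator. It therefore suffices to check that it is injective, which takes three lines. The ingredients are classical. Dividing by the amplitude and solving for the parameter is the device by which Crandall and Rabinowitz prove their theorem \cite{CR}, and regarding a normalized eigenpair as a regular zero of an enlarged system goes back at least to Anselone and Rall \cite{AR}. The functional setting is Walker's, and he uses a compact perturbation argument for a different term in \cite[Cor.~2.4]{Walker13}. What we contribute is the shortcut.

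One hypothesis has to be corrected. As printed, \cite[Thm.~2.4]{Walker09} asks only that the eigenvalue $1$ of $Q_0$ have \emph{geometric} multiplicity one. (Throughout we refer to the arXiv version of February 2009.) Its proof, however, takes the eigenvector $B$ as a basis of a complement of $\rg(1-Q_0)$, which is possible exactly when the eigenvalue is \emph{algebraically} simple. Without this property the printed statement is false, see Example~\ref{E}. We thus assume simplicity, as is done in \cite{Walker13}. By Proposition~\ref{sharp}, this excludes only linear parts for which the conclusion fails for some quadratic birth law. In the applications in \cite{Walker09} simplicity holds automatically.

The bifurcation theorem is proved in Section~\ref{S2}, where we also discuss its sharpness and the positivity of the solutions. In Section~\ref{S3} we deduce the result on positive equilibria of the population model \cite[Thm.~3.1]{Walker09}.

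\section{Abstract Formulation}\label{S2}

The symbols $\ml(X,Y)$, $\mk(X,Y)$, and $\Lis(X,Y)$ stand for the bounded operators, the compact operators, and the isomorphisms between real Banach spaces $X$ and $Y$. Let $E_1$ be densely and compactly embedded in $E_0$, let $1<p<\infty$ and $\varsigma:=1-1/p$, and put $E_\varsigma:=(E_0,E_1)_{\varsigma,p}$. For other $\theta\in(0,1)$, let $E_\theta$ be any admissible interpolation space of exponent $\theta$. The embedding $E_\theta\hookrightarrow E_\eta$ is compact if $0\le\eta<\theta\le1$, see \cite[I.Thm.2.11.1]{Amann}. With $J:=[0,a_m)$, where $0<a_m\le\infty$, we set
$$
\E_0:=L_p(J,E_0)\ ,\qquad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\ .
$$
Then $\E_1\hookrightarrow BUC(J,E_\varsigma)$ by \cite[III.Thm.4.10.2]{Amann}, so that $\gamma u:=u(0)$ defines $\gamma\in\ml(\E_1,E_\varsigma)$. Given an open ball $\Sigma\subset\E_1$ about $0$, we look for $(n,u)\in\R\times\Sigma$ with $u\ne0$ and
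\begin{equation}\label{P}
\partial_a u+\A(u)u=0\ ,\qquad \gamma u=n\,\ell(u)\ .
\end{equation}

\subsection{Preliminaries}

Fix an integer $m\ge1$ and write $\A_0:=\A(0)$. We assume that
\begin{equation}\label{H1}
\A\in C^m\big(\Sigma,\ml(\E_1,\E_0)\big)\ ,\qquad G:=(\partial_a+\A_0,\gamma)\in\Lis(\E_1,\E_0\times E_\varsigma)\ ,
\end{equation}
the second condition being maximal $L_p$-regularity of $\A_0$. For the birth law we assume that
\begin{equation}\label{H2}
\ell=\ell_0+\ell_*\ ,\qquad \ell_0\in\mk(\E_1,E_\varsigma)\ ,\qquad \ell_*(\ve v)=\ve\,\bar\ell_*(\ve,v)\quad\text{for } |\ve|<1\ ,\ v\in\Sigma\ ,
\end{equation}
where
\begin{equation}\label{H3}
\bar\ell_*\in C^m\big((-1,1)\times\Sigma,E_\varsigma\big)\ ,\qquad \bar\ell_*(0,\cdot)=0\ .
\end{equation}
The solution operator of the linear initial value problem and the reproduction operator are
$$
S:=G^{-1}(0,\cdot)\in\ml(E_\varsigma,\E_1)\ ,\qquad Q_0:=\ell_0S\in\mk(E_\varsigma,E_\varsigma)\ .
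$$

\begin{rem}
The hypotheses of \cite[Thm.~2.4]{Walker09} imply \eqref{H1}--\eqref{H3}. There $\A$ is of class $C^m$ with values in $L_\infty(J,\ml(E_1,E_0))\hookrightarrow\ml(\E_1,\E_0)$, and $\ell_0\in\ml(\E_1,E_\vartheta)$ for some $\vartheta>\varsigma$, so $\ell_0$ is compact into $E_\varsigma$. It is also assumed there that $\A_0$ generates an evolution operator $\Pi_0$, in which case $S=\Pi_0(\cdot,0)$. We need neither this assumption, nor that $Q_0$ has spectral radius $1$, nor the further condition imposed there on $D_u\bar\ell_*$.
\end{rem}

The proof of the bifurcation theorem uses only the following two textbook facts.

\smallskip
\noindent\emph{Fredholm alternative} \cite[Thm.~6.6]{Brezis}. The sum of an operator in $\Lis(X,Y)$ and an operator in $\mk(X,Y)$ has closed range, and it is injective if and only if it is surjective. In that case it belongs to $\Lis(X,Y)$.

\smallskip
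\noindent\emph{Implicit function theorem} \cite[Thm.~15.1, Cor.~15.1]{Deimling}. Let $F$ be a $C^m$ map from a neighborhood of the origin in $\R\times X$ into $Y$, with $F(0,0)=0$ and $D_xF(0,0)\in\Lis(X,Y)$. Then there is a $C^m$ curve $x:(-\ve_0,\ve_0)\to X$ with $x(0)=0$ and $F(\ve,x(\ve))=0$.

\subsection{Nonlinear Theory}

Suppose that $1$ is an algebraically simple eigenvalue of $Q_0$ with eigenvector $B$, that is,
\begin{equation}\label{H4}
\ker(1-Q_0)=\R B\ ,\qquad B\notin\rg(1-Q_0)\ .
\end{equation}
Put $\phi:=SB$, so that $G\phi=(0,B)$ and $\ell_0\phi=B$. Let $Z$ be any closed subspace with $\E_1=\R\phi\oplus Z$. In the notation of \cite{Walker09}, $\R\phi=\ker(L)$ and $Z=\ker(L)^\perp$.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H4}. There are $\ve_0>0$ and $C^m$ functions
$$
\lambda:(-\ve_0,\ve_0)\to\R\ ,\qquad z:(-\ve_0,\ve_0)\to Z\ ,\qquad \lambda(0)=0\ ,\quad z(0)=0\ ,
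$$
such that, for $0<|\ve|<\ve_0$,
$$
n(\ve):=1+\lambda(\ve)\ ,\qquad u(\ve):=\ve\big(\phi+z(\ve)\big)
$$
solve \eqref{P} with $n(\ve)>0$ and $u(\ve)\ne0$.
\end{thm}

\begin{proof}
We may assume $\phi\in\Sigma$. Indeed, if $(\lambda,z)$ is a curve for the eigenvector $cB$ with $c>0$ small, then $\ve\mapsto(\lambda(\ve/c),z(\ve/c)/c)$ is one for $B$.

Insert $n=1+\lambda$ and $u=\ve v$, where $v=\phi+z$ and $z\in Z$, into \eqref{P} and divide by $\ve$. This gives the equation
$$
F(\ve,\lambda,z):=\Big(\partial_av+\A(\ve v)v\ ,\ \gamma v-(1+\lambda)\big(\ell_0v+\bar\ell_*(\ve,v)\big)\Big)=0\ .
$$
The map $F$ is of class $C^m$ from a neighborhood of the origin in $\R\times\R\times Z$ into $\E_0\times E_\varsigma$. Since $G\phi=(0,B)$ and $\ell_0\phi=B$, we have
$$
F(0,\lambda,z)=G(z-\lambda\phi)-(1+\lambda)(0,\ell_0z)\ .
$$
Thus $F(0,0,0)=0$, and the derivative with respect to $(\lambda,z)$ at the origin is
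$$
T(\lambda,z)=G(z-\lambda\phi)-(0,\ell_0z)\ .
$$
The first term is an isomorphism from $\R\times Z$ onto $\E_0\times E_\varsigma$, and the second is compact.

Suppose $T(\lambda,z)=0$. Applying $G^{-1}$ gives $z=Sw$ with $w:=\lambda B+\ell_0z$. Hence $\ell_0z=Q_0w$ and $(1-Q_0)w=\lambda B$. By \eqref{H4}, $\lambda=0$ and $w\in\R B$, so $z\in\R\phi\cap Z=\{0\}$.

By the Fredholm alternative $T$ is an isomorphism, and the implicit function theorem yields the curve $(\lambda,z)$. For $\ve_0$ small we have $n(\ve)>0$, and $u(\ve)\ne0$ for $\ve\ne0$ because $\phi\notin Z$.
\end{proof}

The theorem is now proved. The next two statements serve only to show that the second condition in \eqref{H4} cannot be dropped. The first adapts a classical Jordan block example, for which see \cite[Ex.~1.1]{Toland}.

\begin{exa}\label{E}
Let $E_0=E_1=\R^2$, $J=[0,1)$, $p=2$, and
$$
\A(u):=2\,\|u\|_{\E_0}^2\begin{pmatrix}0&0\\1&0\end{pmatrix}\ ,\qquad
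\ell(u):=\ell_0u:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\int_0^1u(a)\,\rd a\ .
$$
Here $\A$ is smooth, $\A_0=0$, $\ell_*=0$, and $Q_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The spectral radius of $Q_0$ is $1$, and it is an eigenvalue of geometric multiplicity one. So all printed hypotheses of \cite[Thm.~2.4]{Walker09} hold. If $(n,u)$ solves \eqref{P} and $s:=\|u\|_{\E_0}^2$, then
$$
u(a)=\begin{pmatrix}1&0\\-2sa&1\end{pmatrix}u(0)\ ,\qquad
u(0)=n\begin{pmatrix}1-s&1\\-s&1\end{pmatrix}u(0)\ .
$$
The last matrix has determinant $1$ and trace $2-s$, hence no real eigenvalue if $0<s<4$. Consequently there is no solution with $0<\|u\|_{\E_0}<2$, whatever the value of $n$.
\end{exa}

\begin{prop}\label{sharp}
Let $\A_0$ and $\ell_0$ be as in \eqref{H1}, \eqref{H2}, and suppose that $0\ne B\in\ker(1-Q_0)\cap\rg(1-Q_0)$. Then there is a quadratic $\ell_*$ satisfying \eqref{H2}, \eqref{H3} for which the conclusion of Theorem~\ref{main} fails with $\A\equiv\A_0$.
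\end{prop}

\begin{proof}
By the Fredholm alternative, $\rg(1-Q_0)$ is a proper closed subspace of $E_\varsigma$. Choose $\psi\in E_\varsigma'$ vanishing on it, $g\in E_\varsigma$ with $\psi(g)=1$, and $k\in\E_1'$ with $k(\phi)=1$, where $\phi=SB$. Put $\ell_*(u):=k(u)^2g$ and $\bar\ell_*(\ve,v):=\ve k(v)^2g$. Along a branch as in Theorem~\ref{main}, the function $v=\phi+z(\ve)$ would satisfy $v=S\gamma v$ and
$$
\gamma v=\big(1+\lambda(\ve)\big)\big(Q_0\gamma v+\ve k(v)^2g\big)\ .
$$
Since $\psi Q_0=\psi$ and $\psi(B)=0$, applying $\psi$ gives
$$
-\lambda(\ve)\,\psi\big(\gamma z(\ve)\big)=\ve\big(1+\lambda(\ve)\big)k(v)^2\ .
$$
As $\ve\to0$, the left side is $O(\ve^2)$ and the right side is $\ve+o(\ve)$, a contradiction.
\end{proof}

\subsection{Positive Solutions}

Now let $E_0$ be ordered by a closed convex cone $E_0^+$ and put $E_\varsigma^+:=E_\varsigma\cap E_0^+$. Positivity is obtained as in \cite[Prop.~2.8]{Walker09}, from the following maximum principle:
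\begin{equation}\label{H5}
\begin{aligned}
&\text{if } u\in\Sigma,\ v\in\E_1,\ \partial_av+\A(u)v=0, \text{ and } v(0)\in E_\varsigma^+,\\
&\text{then } v(a)\in E_\varsigma^+ \text{ for all } a\in J\ .
\end{aligned}
\end{equation}

\begin{prop}\label{pos}
Assume \eqref{H1}--\eqref{H5} and $B\in\operatorname{int}(E_\varsigma^+)$. Then the solutions of Theorem~\ref{main} satisfy $u(\ve)(a)\in E_\varsigma^+$ for all $a\in J$ and all small $\ve>0$.
\end{prop}

\begin{proof}
Since $\gamma z(\ve)\to0$ in $E_\varsigma$, we have $\gamma u(\ve)=\ve(B+\gamma z(\ve))\in E_\varsigma^+$ for small $\ve>0$. Apply \eqref{H5} with $u=v=u(\ve)$.
\end{proof}

\section{Applications to Population Dynamics}\label{S3}

We return to the population model, that is, to \eqref{P} with
\begin{equation}\label{model}
\big(\A(u)v\big)(a):=A(u(a))v(a)+\mu(u,a)v(a)\ ,\qquad \ell(u):=\int_0^{a_m}b(u,a)u(a)\,\rd a\ .
\end{equation}
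Let $E_0$ be an ordered UMD space with $\operatorname{int}(E_\varsigma^+)\ne\emptyset$, let $0\le\alpha<\varsigma$, and let $\Phi$ be an open ball about $0$ in $E_\alpha$. We write $A_0:=A(0)$, $\mu_0:=\mu(0,\cdot)$, $b_0:=b(0,\cdot)$, and $p':=p/(p-1)$. The assumptions are those of \cite[Sect.~3]{Walker09}, except that $\mu_0$ need not be uniformly continuous or have a limit at infinity.

\begin{itemize}
\item[(a)] $A\in C^m(\Phi,\ml(E_1,E_0))$, and each $-A(w)$, with domain $E_1$, is resolvent positive and generates an analytic semigroup on $E_0$.
\item[(b)] For some $\omega_0\ge0$ exceeding the growth bound of $e^{-aA_0}$, the operator $\omega_0+A_0$ has bounded imaginary powers with power angle less than $\pi/2$.
\item[(c)] For $a>0$, the operator $e^{-aA_0}$ is strongly positive on $E_\varsigma$, that is, it maps $E_\varsigma^+\setminus\{0\}$ into $\operatorname{int}(E_\varsigma^+)$.
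\item[(d)] $\mu\in C^m(\Sigma,L_\infty(J))$ and $b\in C^m(\Sigma,L_{p'}(J))$ are nonnegative, with $\operatorname{ess\,inf}\mu_0>\omega_0$ and $b_0\ne0$.
\end{itemize}
Finally, with $\Pi_0(a,\sigma):=e^{-\int_\sigma^a\mu_0(r)\,\rd r}e^{-(a-\sigma)A_0}$, let $b$ be normalized so that
$$
Q_0=\int_0^{a_m}b_0(a)\Pi_0(a,0)\,\rd a
$$
has spectral radius $1$ on $E_\varsigma$.

\begin{thm}
Under these assumptions $Q_0$ has a fixed vector $B\in\operatorname{int}(E_\varsigma^+)$, and problem \eqref{P}, \eqref{model} has nonzero solutions
$$
n(\ve)=1+\lambda(\ve)>0\ ,\qquad u(\ve)=\ve\big(\Pi_0(\cdot,0)B+z(\ve)\big)\ ,\qquad 0<|\ve|<\ve_0\ ,
$$
where $(\lambda,z):(-\ve_0,\ve_0)\to\R\times\E_1$ is of class $C^m$ and vanishes at $0$. For small $\ve>0$, $u(\ve)(a)\in E_\varsigma^+$ for all $a\in J$.
\end{thm}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{pos} it suffices to check \eqref{H1}--\eqref{H5} with $B\in\operatorname{int}(E_\varsigma^+)$. The verification largely follows \cite[Sect.~3]{Walker09}.

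\emph{Condition \eqref{H1}.} Since $\E_1\hookrightarrow BUC(J,E_\varsigma)$ and $E_\varsigma$ is compactly embedded in $E_\alpha$, we can shrink $\Sigma$ so that all $u\in\Sigma$ take values in one compact convex set $K\subset\Phi$. On $K$ the derivatives of $A$ up to order $m$ are bounded and uniformly continuous. Taylor's formula and (d) then show that $\A\in C^m(\Sigma,L_\infty(J,\ml(E_1,E_0)))$.

Next we use the Dore--Venni theorem in the form \cite[III.Thm.4.10.7]{Amann}. It says that for $E_0$ a UMD space and $\omega_0+A_0$ as in (b), we have $(\partial_a+\omega_0+A_0,\gamma)\in\Lis(\E_1,\E_0\times E_\varsigma)$, whether or not $J$ is bounded. Let $(f,w)\in\E_0\times E_\varsigma$. Multiplication by $e^{\int_0^a(\mu_0-\omega_0)\,\rd r}$ shows that on each bounded subinterval $[0,a_1)\subset J$ the equation $Gu=(f,w)$ has a unique solution in the corresponding space $\E_1$, namely
$$
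u(a)=\Pi_0(a,0)w+\int_0^a\Pi_0(a,\sigma)f(\sigma)\,\rd\sigma\ .
$$
By (b) and (d), $\|\Pi_0(a,\sigma)\|_{\ml(E_0,E_0)}\le Me^{-\delta(a-\sigma)}$ for some $M,\delta>0$, so $u\in\E_0$. Hence $(\partial_a+\omega_0+A_0)u=f-(\mu_0-\omega_0)u\in\E_0$, which gives $u\in\E_1$ on all of $J$. Thus $G$ is an isomorphism and $S=\Pi_0(\cdot,0)$.

\emph{Conditions \eqref{H2}, \eqref{H3}.} By H\"older's inequality, $(\beta,v)\mapsto\int_J\beta v\,\rd a$ is a bounded bilinear map $L_{p'}(J)\times\E_1\to E_1$, and $E_1$ is compactly embedded in $E_\varsigma$. So we may take
$$
\ell_0v:=\int_Jb_0(a)v(a)\,\rd a\ ,\qquad \bar\ell_*(\ve,v):=\int_J\big(b(\ve v,a)-b_0(a)\big)v(a)\,\rd a\ .
$$

\emph{Condition \eqref{H4}.} Let $w\in E_\varsigma^+\setminus\{0\}$. A nonzero positive functional $\psi\in E_\varsigma'$ is strictly positive on $\operatorname{int}(E_\varsigma^+)$, so $\psi(Q_0w)>0$ by (c) and (d). By the Hahn--Banach theorem, $Q_0w\in\operatorname{int}(E_\varsigma^+)$. The Krein--Rutman theorem \cite[Thm.~12.3]{DKM} states that the spectral radius of a compact strongly positive operator is a positive, algebraically simple eigenvalue with an eigenvector in the interior of the cone. This gives \eqref{H4} with $B\in\operatorname{int}(E_\varsigma^+)$.

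\emph{Condition \eqref{H5}.} Each $u\in\Sigma$ is H\"older continuous in $E_0$ and bounded in $E_\varsigma$, hence H\"older continuous in $E_\alpha$ by interpolation. As $A$ is Lipschitz continuous on $K$, the map $a\mapsto A(u(a))$ is H\"older continuous too. A H\"older continuous family of operators as in (a) generates a positive evolution operator $U$, which represents the $\E_1$-solutions of the associated Cauchy problem \cite[II.Cor.4.4.2, II.Thm.6.4.2, III.Prop.1.3.1]{Amann}. Therefore any $v$ as in \eqref{H5} satisfies
$$
v(a)=e^{-\int_0^a\mu(u,r)\,\rd r}\,U(a,0)v(0)\in E_0^+\cap E_\varsigma\ ,\qquad a\in J\ .
$$
This completes the proof.
\end{proof}

Second order elliptic operators satisfying (a)--(c) are discussed in \cite[Sect.~3.1]{Walker09}.

\begin{thebibliography}{99}

\bibitem{Amann}
H. Amann. \textit{Linear and Quasilinear Parabolic Problems, Volume I: Abstract Linear Theory.} Birkh\"auser, Basel 1995.

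\bibitem{AR}
P.M. Anselone, L.B. Rall. \textit{The solution of characteristic value-vector problems by Newton's method.} Numer. Math. {\bf 11} (1968), 38--45.

\bibitem{Brezis}
H. Brezis. \textit{Functional Analysis, Sobolev Spaces and Partial Differential Equations.} Springer, New York 2011.

\bibitem{CR}
M.G. Crandall, P.H. Rabinowitz. \textit{Bifurcation from simple eigenvalues.} J. Funct. Anal. {\bf 8} (1971), 321--340.

\bibitem{Cushing79}
J.M. Cushing. \textit{Nontrivial periodic solutions of integrodifferential equations.} J. Integral Equations {\bf 1} (1979), 165--181.

\bibitem{Cushing84}
J.M. Cushing. \textit{Existence and stability of equilibria in age-structured population dynamics.} J. Math. Biol. {\bf 20} (1984), 259--276.

\bibitem{DKM}
D. Daners, P. Koch Medina. \textit{Abstract Evolution Equations, Periodic Problems and Applications.} Pitman Res. Notes Math. Ser. {\bf 279}, Longman, Harlow 1992.

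\bibitem{Deimling}
K. Deimling. \textit{Nonlinear Functional Analysis.} Springer, Berlin 1985.

\bibitem{Toland}
J.F. Toland. \textit{Path-connectedness in global bifurcation theory.} arXiv:2104.04012 (2021).

\bibitem{Walker09}
Ch. Walker. \textit{Positive equilibrium solutions for age- and spatially-structured population models.} SIAM J. Math. Anal. {\bf 41} (2009), 1366--1387; arXiv:0902.2946.

\bibitem{Walker10}
Ch. Walker. \textit{Global bifurcation of positive equilibria in nonlinear population models.} J. Differential Equations {\bf 248} (2010), 1756--1776; arXiv:0907.1235.

\bibitem{Walker13}
Ch. Walker. \textit{Global continua of positive equilibria for some quasilinear parabolic equation with a nonlocal initial condition.} arXiv:1207.1976 (2012).

\bibitem{Walker18}
Ch. Walker. \textit{Some results based on maximal regularity regarding population models with age and spatial structure.} J. Elliptic Parabol. Equ. {\bf 4} (2018), 69--105; arXiv:1709.04445.

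\bibitem{Webb}
G.F. Webb. \textit{Population models structured by age, size, and spatial position.} In: P. Magal, S. Ruan (eds.), Structured Population Models in Biology and Epidemiology. Lecture Notes in Math. {\bf 1936}, Springer, Berlin 2008.

\end{thebibliography}
\end{document}
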